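\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Weak limits of almost Einstein metrics and almost Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth metrics on a closed manifold of dimension $n\ge4$ which are weak limits of metrics solving the Einstein equation up to an error tending to zero in $L^1$. A metric $g$ is such a limit, with Einstein constant $\lambda$, if and only if $T=\Ric_g-\lambda g$ satisfies $0\le T\le\frac12(\tr_gT)g$. In particular, every metric is such a limit for all sufficiently negative $\lambda$. The approximating metrics can be chosen with scalar curvature at least $n\lambda-o(1)$. We prove the corresponding characterizations for the prescribed Ricci curvature equation and for the Ricci flow.
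\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic problem about metrics of low regularity is to decide which curvature conditions survive a weak limit. Under a pointwise bound on the Ricci curvature a great deal is known. Noncollapsed limits of Einstein manifolds are Einstein outside a closed set of codimension four, by Cheeger--Colding \cite{CC} and Cheeger--Naber \cite{CN}. Parts of the theory extend to $L^p$ bounds with $p>n/2$ (Petersen--Wei \cite{PW}), and to almost Einstein manifolds which keep a pointwise lower Ricci bound (Tian--Wang \cite{TW}).

For scalar curvature, Gromov \cite{Gr} proved that lower bounds pass to uniform limits. Bamler \cite{Ba} and Burkhardt-Guim \cite{BG} developed this by Ricci flow. Jiang, Sheng and Zhang \cite{JSZ} showed that the flow preserves distributional lower bounds of $W^{1,p}$ metrics, $p>n$. They deduced that such a metric with nonnegative scalar curvature is Ricci flat when the Yamabe invariant is nonpositive. For lower regularity see \cite{LLS}, and for integral convergence and convergence in measure see \cite{HL,MY}. In the other direction, Lohkamp \cite{Lo95,Lo99} showed that scalar curvature can be lowered at will by uniformly small perturbations. Hence the closure of the scalar curvature equation is known exactly: $g$ is a uniform limit of metrics whose scalar curvatures tend uniformly to $f$ if and only if $R_g\ge f$.

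The Yamabe invariant leads to the same question for the Ricci tensor, with no pointwise Ricci bound available. One would like to find Einstein metrics as limits of almost critical points of the normalized total scalar curvature, see Anderson \cite{An}. If variations of the metric are measured in the uniform norm, then the gradient of this functional is measured in $L^1$. One thus meets sequences with
\begin{equation}\label{AE}
\int_M|\Ric_{g_i}-\lambda g_i|_{g_i}\,d\mu_{g_i}\longrightarrow0 .
\end{equation}
In general relativity, the description of weak limits of the Einstein equation is the subject of Burnett's conjecture \cite{Bu,HuL}, where the defect is carried by waves. The Riemannian equation is elliptic and has no waves. We show that \eqref{AE} nevertheless allows a defect, and we identify all the defects that occur.

Metrics are smooth unless we say otherwise. We say that $g_i\to g$ \emph{in the mean} if $g_i\to g$ and $g_i^{-1}\to g^{-1}$ in $L^p$ for every $p<\infty$. Our main result is this.

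\begin{theorem}\label{main}
Let $(M^n,g)$ be a closed Riemannian manifold with $n\ge4$, let $S$ be a smooth symmetric $2$-tensor, and put $T=\Ric_g-S$. The following are equivalent.
\begin{itemize}
\item[(1)] At every point of $M$,
\begin{equation}\label{cone}
0\le T\le\tfrac12(\tr_gT)\,g .
\end{equation}
\item[(2)] There are metrics $g_i\to g$ in the mean with $\int_M|\Ric_{g_i}-S|_{g_i}\,d\mu_{g_i}\to0$.
\end{itemize}
When these hold, one can arrange in addition that $g_i\to g$ in $W^{1,q}$ for every $q<2$, and that $R_{g_i}\ge\tr_gS-o(1)$ uniformly on $M$.
\end{theorem}

Let $r_1\le\dots\le r_n$ be the eigenvalues of $\Ric_g$, and set
\[
\lambda_*(g)=\min_M\,\min\Big\{r_1,\ \frac{R_g-2r_n}{n-2}\Big\}.
\]
The case $S=\lambda g$ reads as follows.

\begin{corollary}\label{einstein}
Let $(M^n,g)$ be closed with $n\ge4$. Then $g$ is a limit in the mean of metrics satisfying \eqref{AE} if and only if $\lambda\le\lambda_*(g)$. In that case the metrics can be chosen with $R_{g_i}\ge n\lambda-o(1)$. If also $\lambda\le0$, their Yamabe constants then converge to $n\lambda\Vol(M,g)^{2/n}$.
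\end{corollary}

So \emph{every} metric on every closed manifold of dimension at least four is a limit of almost Einstein metrics in the sense of \eqref{AE}. The same cone governs the Ricci flow.

\begin{theorem}\label{flow}
Let $M^n$ be closed with $n\ge4$, and let $g(t)$, $t\in[0,\tau]$, be a smooth family of metrics. The following are equivalent.
\begin{itemize}
\item[(1)] The tensor $T=\partial_tg+2\Ric_g$ satisfies \eqref{cone} on $M\times[0,\tau]$.
\item[(2)] There are smooth families $g_i(t)$ with $g_i(0)=g(0)$, converging to $g$ on $M\times[0,\tau]$ in the mean and in $W^{1,q}$ for every $q<2$, such that
\[
\int_0^\tau\!\!\int_M|\partial_tg_i+2\Ric_{g_i}|_{g_i}\,d\mu_{g_i}\,dt\longrightarrow0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Take $S=0$. Then \eqref{cone} holds for every metric of nonnegative sectional curvature, including the round sphere, and for every K\"ahler metric with $\Ric\ge0$. It is strictly stronger than $\Ric\ge0$. For example, the product of a circle with the Berger sphere of fibre length $2\pi b$ has Ricci eigenvalues $0,\,2b^2,\,4-2b^2,\,4-2b^2$. It has $\Ric\ge0$ for $b^2\le2$, but satisfies \eqref{cone} only for $b^2\le4/3$.
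\end{remark}

\begin{remark}
Singularities of codimension two occur in limits of \eqref{AE} with $\lambda=0$, in contrast with \cite{CN}. Indeed, the boundary of a convex polytope in $\R^3$, parametrized radially over $S^2$, is a limit in the mean of smooth convex surfaces. Take the product with a flat torus $T^{n-2}$, apply Theorem \ref{main} to the smooth products, and pass to a diagonal sequence.
\end{remark}

\begin{remark}
By Theorem \ref{flow}, the expanding spheres $g(t)=(1+t)g_{S^n}$ are a limit of almost Ricci flows starting at the round metric. Thus the preservation of scalar curvature lower bounds, which tolerates rough initial data by \cite{BG,JSZ}, does not tolerate an error in the equation that is only small in $L^1$.
\end{remark}

\begin{remark}
Our sequences are almost critical, but they are not constructed to be maximizing for the Yamabe invariant. We do not settle the regularity of limits of maximizing sequences. What Corollary \ref{einstein} shows is that the Einstein equation for such a limit cannot be deduced from \eqref{AE}, the scalar curvature bound and convergence in the mean alone.
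\end{remark}

The two implications have independent proofs. For necessity, we show that $T$ appears as an extra potential in the limit of the connection Laplacians, like the ``strange term'' of Cioranescu--Murat \cite{CM}. Parallel transport takes values in $SO(n)$, and this forces \eqref{cone} through a maximum principle of Hamilton's type \cite{Ha}. The test forms come from the capillarity equation used by Schoen--Yau \cite{SY}.

For sufficiency, we collect curvature into thin tubes of codimension two. We then use up the resulting angle deficit inside each tube by a metric close to a Kasner (Levi-Civita) vacuum. Geroch--Traschen \cite{GT} observed that the limiting cone does not determine the mass of a thin string. Perturbations of this logarithmic kind were used for scalar curvature by Lee--Naber--Neumayer \cite{LNN} and Kazaras--Xu \cite{KX}. The tubes are inserted in stages, as in Nash's scheme \cite{Na}.

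\vskip3mm
\noindent\textbf{Organization:}

Section 2 approximates exact forms of the limit metric by bounded forms on the sequence (Lemma \ref{lift}). Section 3 proves the necessity of \eqref{cone} in a stronger form (Theorem \ref{closed}). Section 4 constructs the local perturbation (Proposition \ref{block}). Section 5 iterates it and proves the results above. Section 6 lists open questions. The appendix solves the capillarity equation.

\section{Approximation of exact forms}

Let $M$ be closed and let $g_i\to g$ in the mean. We write $\mu_i$ and $\mu$ for the volume measures, and $d_i^*$ and $d^*$ for the codifferentials. Let $\kappa_i\ge1$ be the least function with $\kappa_i^{-1}g\le g_i\le\kappa_ig$. Then $\kappa_i\to1$ in every $L^p$. H\"older's inequality gives two facts that we use freely.
\begin{itemize}
\item[(a)] A sequence of tensors bounded in $L^2(g_i)$ is bounded in $L^{3/2}(g)$. A sequence bounded in $L^\infty(g_i)$ is bounded in every $L^p(g)$, $p<\infty$.
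\item[(b)] Suppose that $A_i\rightharpoonup A$ weakly in $L^{3/2}(g)$, and that $B_i\to B$ in measure with $B_i$ bounded in every $L^p(g)$. Then $\int\langle A_i,B_i\rangle_{g_i}d\mu_i\to\int\langle A,B\rangle_g\,d\mu$.
\end{itemize}
An error that is small only in $L^1$ must be paired with bounded tensors. The next lemma supplies them.

\begin{lemma}\label{lift}
Suppose that $\Ric_{g_i}\ge-(C_0+e_i)g_i$, where $C_0\ge0$ is constant, $e_i\ge0$ and $\int e_i\,d\mu_i\to0$. Let $f\in C^\infty(M)$ and $\delta>0$. Then there are smooth $1$-forms $\omega_i$ such that $\sup_i\sup_M|\omega_i|_{g_i}<\infty$, $\omega_i\to df$ in measure, and
\[
\limsup_{i\to\infty}\Big(\|d\omega_i\|_{L^2(g_i)}+\|d_i^*\omega_i-d^*df\|_{L^2(g_i)}\Big)\le\delta .
\]
\end{lemma}

\begin{proof}
Norms, derivatives and integrals refer to $g_i$ unless marked otherwise. Constants $C$ are independent of $i$ and $\delta$. Choose $\Lambda_i\to\infty$ with $\Lambda_i^2\int e_i\le1$, and put $h=f-\Delta_gf$. By Lemma \ref{cap} there is a smooth $u_i$ with $|u_i|\le\sup|h|$ and
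\begin{equation}\label{capeq}
\dv X_i=u_i-h,\qquad X_i=\frac{\nabla u_i}{W_i},\qquad W_i=\sqrt{1+\Lambda_i^{-2}|\nabla u_i|^2}.
\end{equation}
We have $|X_i|\le\Lambda_i$ and
\begin{equation}\label{energy}
\int|X_i|^2\le\int\langle X_i,\nabla u_i\rangle=\int u_i(h-u_i)\le C.
\end{equation}
Integration by parts and the choice of $\Lambda_i$ give
\[
\int\tr(\nabla X_i\circ\nabla X_i)=\int\big((\dv X_i)^2-\Ric(X_i,X_i)\big)\le C .
\]
Now $\nabla X_i=A_i\circ\nabla^2u_i$, where $A_i$ is symmetric with eigenvalues $W_i^{-1}$ and $W_i^{-3}$. So the integrand on the left equals $|A_i^{1/2}\nabla^2u_iA_i^{1/2}|^2\ge W_i^{-6}|\nabla^2u_i|^2$, and
\begin{equation}\label{hess}
\int_{\{|\nabla u_i|\le\Lambda_i\}}|\nabla^2u_i|^2\le C.
\end{equation}

We next identify the limit of $u_i$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\zeta_i=\zeta(\Lambda_i^{-1/2}|\nabla u_i|)$ and $v_i=\zeta_iu_i$. By \eqref{hess}, $\|\nabla\zeta_i\|_{L^2}\to0$. By \eqref{energy}, the set $\{|\nabla u_i|>\Lambda_i^{1/2}\}$ has volume at most $C/\Lambda_i$. Therefore
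\[
\nabla v_i-X_i=(\zeta_iW_i-1)X_i+u_i\nabla\zeta_i
\]
is bounded in $L^2(g_i)$ and tends to zero in $L^{3/2}(g_i)$.

By (a), $v_i$ is bounded in $W^{1,3/2}(g)$. Let $v$ be a subsequential weak limit. Then $u_i\to v$ in measure along the subsequence, and \eqref{capeq} and (b) give $\Delta_gv=v-h$ in distributions. Hence $v=f$, and the whole sequence $u_i$ converges to $f$ in measure. Using \eqref{capeq} and \eqref{energy} again,
\[
\int|X_i-\nabla f|^2\le\int(u_i-2f)(h-u_i)+\int|\nabla f|^2\longrightarrow\int\big(f\Delta_gf+|df|_g^2\big)\,d\mu=0 .
\]
Since $W_i=(1-\Lambda_i^{-2}|X_i|^2)^{-1/2}$, it follows that $W_i\to1$ and $du_i\to df$ in measure.

Finally, fix an integer $N$ and let $K=1+\sup|df|_g$. For large $i$, by \eqref{hess} there is $K_i\in\{K,2K,\dots,2^{N-1}K\}$ such that
\[
\int_{Z_i}|\nabla^2u_i|^2\le\frac CN,\qquad Z_i=\{K_i<|\nabla u_i|\le2K_i\}.
\]
Set $\omega_i=\zeta(|\nabla u_i|/K_i)\,du_i$. Then $|\omega_i|\le2^NK$, $\omega_i\to df$ in measure, and
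\[
|d\omega_i|+\big|d_i^*\omega_i+\zeta(|\nabla u_i|/K_i)\Delta u_i\big|\le C|\nabla^2u_i|\,\mathbf 1_{Z_i}.
\]
Equation \eqref{capeq} can be written as
\[
\Delta u_i=W_i(u_i-h)+\Lambda_i^{-2}W_i^{-2}\nabla^2u_i(\nabla u_i,\nabla u_i).
\]
With \eqref{hess} this gives $\zeta(|\nabla u_i|/K_i)\Delta u_i-\Delta_gf\to0$ in $L^2(g_i)$. Taking $N$ large proves the lemma.
\end{proof}

\section{A maximum principle for coframes}

\begin{definition}
Let $\cK$ be the closed convex cone of symmetric $n\times n$ matrices $T$ with $0\le T\le\frac12(\tr T)I$. For a metric $g$, let $\cK_g$ be the corresponding bundle of cones of symmetric $2$-tensors.
\end{definition}

In this section we prove that membership in this cone is a closed condition.

\begin{theorem}\label{closed}
Let $M^n$ be closed with $n\ge3$, let $g_i\to g$ in the mean, and let $S$ be a smooth symmetric $2$-tensor. If
\[
\int_M\dist_{g_i}\big(\Ric_{g_i}-S,\ \cK_{g_i}\big)\,d\mu_i\longrightarrow0,
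\]
then $\Ric_g-S\in\cK_g$ everywhere.
\end{theorem}

\begin{remark}
For $n=3$, the condition $\Ric_g-2kg\in\cK_g$ says that the sectional curvature is at least $k$. So in dimension three, sectional curvature lower bounds pass to smooth limits in the mean, even if they hold only up to errors tending to zero in $L^1$.
\end{remark}

We need two lemmas. Let $\cC$ be the convex hull of $SO(n)$ in the space of matrices. It is compact and closed under products, and it contains $0$, the average of $SO(n)$.

\begin{lemma}\label{alg}
\begin{itemize}
\item[(1)] $T\in\cK$ if and only if $T=\sum_{j=1}^na_jP_j$ with $a_j\ge0$ and $P_j$ orthogonal projections of rank two.
\item[(2)] If $A\in\cC$, then $I-\frac12(A+A^t)\in\cK$.
\item[(3)] If $T\in\cK$, then $I-sT\in\cC$ for all small $s>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Projections of rank two lie in $\cK$. Conversely, let $T\in\cK$ have trace $2$. Its vector of eigenvalues lies in the $(n-1)$-dimensional polytope $\{t\in[0,1]^n:\sum t_j=2\}$, whose vertices have entries $0$ and $1$. Carath\'eodory's theorem gives (1).

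If $A\in SO(n)$ rotates mutually orthogonal planes through angles $\theta_j$, then $I-\frac12(A+A^t)=\sum(1-\cos\theta_j)P_j$. This gives (2) by convexity. Part (3) follows from (1), because $I-2P_j\in SO(n)$.
\end{proof}

On an oriented manifold $(M,g)$ we regard an $n$-tuple $F$ of $1$-forms as a field of linear maps $\R^n\to T_x^*M$. Let $\cC_g$ be the fibrewise convex hull of the orientation-preserving isometries. It is invariant under parallel transport.

\begin{lemma}\label{max}
Let $(M,g)$ be closed and oriented. Let $T$ be a Lipschitz section of $\cK_g$, let $F_0$ be a smooth section of $\cC_g$, and let $\beta>0$. Then the solution of
\[
(\nabla^*\nabla+T+\beta)F=\beta F_0
\]
is a section of $\cC_g$.
\end{lemma}

\begin{proof}
Since $T\ge0$, there is a unique solution, and it is $C^2$ by Schauder theory. Suppose that $\dist(F,\cC_g)$ has a positive maximum $d$ at $x$. Write $F(x)=A+d\nu$, where $A$ is the nearest point of $\cC_g$. Then $|\nu|=1$, and $\langle B,\nu\rangle\le\langle A,\nu\rangle$ for all $B\in\cC_g$ at $x$.

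Extend $\nu$ by parallel transport along geodesics from $x$. Since $\cC_g$ is parallel, $\langle F,\nu\rangle$ has a local maximum at $x$. Hence $\langle\nabla^*\nabla F,\nu\rangle\ge0$ at $x$. By Lemma \ref{alg}(3), $(I-sT)A\in\cC_g$ for small $s>0$, so $\langle TA,\nu\rangle\ge0$. As $T\ge0$, also $\langle TF,\nu\rangle\ge0$. Finally $\langle F-F_0,\nu\rangle\ge d>0$. These three inequalities contradict the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Passing to a double cover, we may assume that $M$ is oriented. Write
\[
\Ric_{g_i}=S+T_i+E_i,
\]
where $T_i$ is the point of $\cK_{g_i}$ nearest to $\Ric_{g_i}-S$. Then $T_i$ is Lipschitz and $\int|E_i|_{g_i}d\mu_i\to0$. Choose $C_0\ge0$ with $S\ge-C_0g$. Lemma \ref{lift} applies with $e_i=|E_i|_{g_i}+C_0(\kappa_i-1)$.

Fix $x\in M$. Take an oriented $g$-orthonormal coframe near $x$ which is parallel along geodesics from $x$, and multiply it by a cutoff function equal to $1$ near $x$. This gives a smooth section $F_0$ of $\cC_g$ with $\nabla^*\nabla F_0(x)=0$. Let $b_i$ be the positive $g$-self-adjoint endomorphism of $T^*M$ with $|b_i\xi|_{g_i}=|\xi|_g$. For fixed $\beta>0$, solve on $(M,g_i)$
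\[
(\nabla^*\nabla+T_i+\beta)F_i=\beta\,b_iF_0 .
\]
By Lemma \ref{max}, $F_i\in\cC_{g_i}$. In particular $|F_i|_{g_i}\le\sqrt n$. By the Weitzenb\"ock formula, every $n$-tuple $\eta$ of $1$-forms satisfies
\begin{equation}\label{weak}
\int\Big(\langle dF_i,d\eta\rangle+\langle d_i^*F_i,d_i^*\eta\rangle-\langle(S+E_i)F_i,\eta\rangle+\beta\langle F_i-b_iF_0,\eta\rangle\Big)d\mu_i=0,
\end{equation}
with all contractions taken by $g_i$.

The choice $\eta=F_i$ shows that $dF_i$ and $d_i^*F_i$ are bounded in $L^2(g_i)$. Along a subsequence, $F_i$, $dF_i$ and $d_i^*F_i$ converge weakly in $L^{3/2}(g)$. Testing against smooth forms and using (b), we see that the limits are $F$, $dF$ and $d^*F$ for some $F$. The sections $b_i^{-1}F_i$ of $\cC_g$ also converge weakly to $F$. By convexity, $F\in\cC_g$ almost everywhere.

Let $f,\varphi\in C^\infty(M)$ and $\delta>0$, and take $\omega_i$ from Lemma \ref{lift}. Use \eqref{weak} with one component of $\eta$ equal to $\varphi\omega_i$ and the others zero. The term containing $E_i$ tends to zero, since $F_i$ and $\omega_i$ are uniformly bounded. Moreover
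\[
d(\varphi\omega_i)=d\varphi\wedge\omega_i+\varphi\,d\omega_i,\qquad d_i^*(\varphi\omega_i)=\varphi\,d_i^*\omega_i-\langle d\varphi,\omega_i\rangle_{g_i}.
\]
By (b) and Lemma \ref{lift}, the other terms converge, up to an error $C\delta$, to the corresponding terms for $g$, $F$ and $\varphi\,df$. Here $C$ does not depend on $\delta$, so we may let $\delta\to0$. The forms $\varphi\,df$ span all smooth $1$-forms. Hence $(dd^*+d^*d-S+\beta)F=\beta F_0$, that is,
\[
(\mathcal L+\beta)F=\beta F_0,\qquad\mathcal L=\nabla^*\nabla+T,\qquad T=\Ric_g-S .
\]

Thus, for every large $\beta$, the smooth section $F^\beta=\beta(\mathcal L+\beta)^{-1}F_0$ lies in $\cC_g$. As $\beta\to\infty$,
\[
\beta(F_0-F^\beta)=\beta(\mathcal L+\beta)^{-1}\mathcal LF_0\longrightarrow\mathcal LF_0
\]
in every Sobolev norm, hence uniformly. At $x$ we have $\mathcal LF_0=TF_0$, and so
\[
T(x)=\lim_{\beta\to\infty}\beta\big(I-F^\beta(x)F_0(x)^{-1}\big).
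\]
Taking symmetric parts and applying Lemma \ref{alg}(2), we get $T(x)\in\cK_g$.
\end{proof}

\section{Removing curvature along a thin tube}

From now on $n\ge4$. We identify symmetric endomorphisms with symmetric $2$-tensors. The goal of this section is to subtract a multiple of a rank two projection from the Ricci tensor by a local perturbation. We include a parameter $t$ in order to treat the Ricci flow. The symbol $D$ denotes first derivatives in space and in $t$, taken with any fixed connection, and $|Q|$ denotes volume in $M\times\R$.

\begin{proposition}\label{block}
There is $c_0=c_0(n)>0$ with the following property. Let $\hat g(t)$ be a smooth family of metrics near $(o,t_0)\in M\times\R$. Let $a>0$ and $0<\delta<1$. Let $P$ be a continuous symmetric tensor which at $(o,t_0)$ is a $\hat g$-orthogonal projection of rank two.

For every small $\ell>0$ there is a compact neighborhood $Q$ of $(o,t_0)$ with diameter at most $C(n,\delta)\ell$ and $|Q|\ge c_0\ell^{n+1}$. There are also a smooth family $g'(t)$, with $g'-\hat g$ supported in the interior of $Q$, and a function $b:Q\to[0,1]$ of average at least $c_0$, such that:
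\begin{itemize}
\item[(1)] $\displaystyle\int_Q|\Ric_{g'}-\Ric_{\hat g}+abP|_{g'}\,d\mu_{g'}\,dt\le\delta a|Q|$;
\item[(2)] $R_{g'}\ge R_{\hat g}-2a-\delta a$ on $Q$;
\item[(3)] for all $1\le p<\infty$ and $1\le q<2$, the average over $Q$ of
\[
|g'-\hat g|^p+|g'^{-1}-\hat g^{-1}|^p+|D(g'-\hat g)|^q
\]
tends to zero as $\ell\to0$.
\end{itemize}
\end{proposition}

We begin with a model. Write $z=(x,y)\in\R^2\times\R^{n-2}$, $\rho=|x|\le1$ and $s=-\log\rho$. Primes on functions denote derivatives in $s$. Fix three smooth functions:
\begin{itemize}
\item $k\ge0$, compactly supported in $(0,1)$, with $\int k=1$;
\item $\xi$, compactly supported in $(1,2)$, with $\int\xi^2=1$;
\item a cutoff $\zeta_0(\rho)$, equal to $1$ for $\rho\le\frac12$ and to $0$ for $\rho\ge\frac34$.
\end{itemize}
The model has parameters $\alpha>0$ small, $\varepsilon\in[\alpha^2,\alpha]$ and $\chi\in[0,1]$. Define functions $\psi,w,\phi_0$ of $s$, vanishing near $s=0$, by
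\begin{equation}\label{ode}
\begin{gathered}
\psi'=\chi^6\alpha^2\xi(\alpha^3s),\qquad w'=-\tfrac12\psi'^2,\\
\phi_0''=mk-\psi'^2-2w''-3w'^2,\qquad m=\int_0^\infty(\psi'^2+3w'^2)\,ds .
\end{gathered}
\end{equation}
By the choice of $m$, all three are constant for $\rho\le\rho_0:=\exp(-2\alpha^{-3})$. So they are smooth functions of $x$. Put
\[
r=(\rho^2+\rho_0^2)^{1/2},\qquad v=-\varepsilon\chi^4\zeta_0(\rho)\,r^{1/2},\qquad\phi=\phi_0+v,
\]
\[
u=(u_1,\dots,u_n)=(\phi,\ \phi,\ w+\psi,\ w-\psi,\ 0,\dots,0),\qquad g^0=\sum_je^{2u_j}(dz^j)^2 .
\]

The point of the construction is that $\int\psi'^2\,ds=\alpha\chi^{12}$, while $\int|\psi''|\,ds=O(\alpha^2)$. The first integral is the curvature removed, and the second is the price paid in $L^1$. The term $v$ serves only to control the scalar curvature. Below, $C$ and the constants in $O(\cdot)$ depend only on $n$ and the fixed functions.

\begin{lemma}\label{model}
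Let $P_0$ be the projection onto the first two coordinates. In the orthonormal frame $e^{-u_j}\partial_j$,
\[
\Ric_{g^0}=-\alpha\chi^{12}\rho^{-2}k(s)P_0+Z,
\]
where
\[
\int_{\rho<1}|Z|\,e^{2\phi+2w}dx\le C\varepsilon,\qquad\tr Z\ge C^{-1}\varepsilon\chi^4r^{-5/4}-C\varepsilon .
\]
\end{lemma}

\begin{proof}
The metric $g^0$ is a multiply warped product over the surface $e^{2f}(ds^2+d\theta^2)$, where $f=\phi-s$. Its Ricci tensor is diagonal. Let $\mathsf R_s,\mathsf R_\theta,\mathsf R_\pm$ be $e^{2f}$ times its eigenvalues in the directions $\partial_s,\partial_\theta,\partial_3,\partial_4$. The other eigenvalues vanish. The warped product formulas give
\begin{align*}
\mathsf R_s&=-f''-2w''+2f'w'-2w'^2-2\psi'^2,\\
\mathsf R_\theta&=-f''-2f'w',\\
\mathsf R_\pm&=-(w''\pm\psi'')-2w'(w'\pm\psi').
\end{align*}
Substituting $f'=\phi'-1$ and \eqref{ode}, the terms $\psi'^2$ cancel:
\begin{align*}
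\mathsf R_s&=-mk-v''+w'^2+2\phi'w',\\
\mathsf R_\theta&=-mk-v''+2w''+3w'^2-2\phi'w'.
\end{align*}

From \eqref{ode} we have $|\phi'|\le C\alpha$, $|\psi'|\le C\alpha^2$, $\int|w'|\,ds\le\alpha$ and $m=\alpha\chi^{12}+O(\alpha^2)$. Therefore
\[
\int_0^\infty\Big(|\psi''|+|w''|+|w'|\big(|\phi'|+|\psi'|+|w'|\big)\Big)ds\le C\alpha^2 .
\]
Also $v''=\rho^2\Delta_xv$ and $|\Delta_xv|\le C\varepsilon r^{-3/2}$, so $\int|v''|\,ds\le C\varepsilon$. The volume element is $e^{2\phi+2w}dx=e^{2f+2w}ds\,d\theta$, with $|w|\le\alpha$. On the support of $k$ we have $e^{-2f}=\rho^{-2}(1+O(\alpha))$. This proves the integral estimate.

Summing the four eigenvalues gives exactly
\[
R_{g^0}=e^{-2\phi}\big(-2m\rho^{-2}k-2\Delta_xv\big).
\]
Now $\Delta_xr^{1/2}=r^{-3/2}-\frac34\rho^2r^{-7/2}\ge\frac14r^{-3/2}$. Since $|\phi|\le C\alpha(1+|\log r|)$, we have $e^{-2\phi}\ge C^{-1}r^{1/4}$ for small $\alpha$. This gives the bound on $\tr Z$ for $\rho\le\frac12$. For $\rho\ge\frac12$ it follows from $|\Delta_xv|\le C\varepsilon$.
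\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
For each $t$ near $t_0$, take $\hat g(t)$-normal coordinates $(\tilde x,y)$ at $o$, depending smoothly on $t$, whose first two directions span the range of $P(o,t_0)$. Replace $\tilde x$ by $x=B(y,t)\tilde x$, where $B$ is the inverse square root of the Gram matrix of $d\tilde x^1,d\tilde x^2$ on $\{\tilde x=0\}$. Since $B=I+O(|y|^2)$, the metric is still Euclidean to first order at $o$.

Apply the Gram--Schmidt process to $dx^1,dx^2,dy^1,\dots,dy^{n-2}$. We obtain an orthonormal coframe $\theta^j$ with $\theta^1=dx^1$ and $\theta^2=dx^2$ at the points of $\{x=0\}$. Let $e_j$ be the dual frame.

Now multiply lengths and spatial coordinates by $\ell^{-1}$. Fix $L\ge1$, to be chosen, and let
\[
Q=\{|x|\le1,\ |y|\le L,\ |t-t_0|\le\ell\}.
\]
Constants $C'$ may depend on $\hat g$, $a$ and $L$, but not on $\ell$. On $Q$ we have $e_j=\partial_j+\sum_lc_j^l\partial_l$, where
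\begin{equation}\label{frame}
|c|+|\partial c|+|\partial^2c|\le C'\ell^2,\qquad|c_j^1|+|c_j^2|\le C'\ell^2\rho .
\end{equation}

Fix a nonzero smooth function $\chi_0$ with values in $[0,1]$, compactly supported in $\{|y|<1,\ |t|<1\}$. Let $k_*=\max\rho^{-2}k(s)$. In the model take
\[
\alpha=\frac{a\ell^2}{k_*},\qquad\varepsilon=\alpha L^{-1/2},\qquad\chi=\chi_0\Big(\frac yL,\frac{t-t_0}\ell\Big),
\]
and define
\[
g'=\sum_je^{2u_j}\theta^j\otimes\theta^j,\qquad b=k_*^{-1}\chi^{12}\rho^{-2}k(s).
\]
The assertions on $Q$, on $b$ and on the support of $g'-\hat g$ are clear.

The functions $\psi,w,\phi_0$ are combinations of $\chi^6,\chi^{12},\chi^{24}$. The coefficients have first and second $s$-derivatives $O(\alpha)$ and are constant for $\rho\le\rho_0$. Together with the formula for $v$, this gives for $j+l\le2$
\begin{equation}\label{der}
|\partial_x^j\partial_y^lu|\le C\alpha L^{-l}r^{-j}H,\qquad H=\chi^4(1+|\log r|)+\chi^2r^{1/2}.
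\end{equation}
In particular, for any fixed $N$ and $\gamma>0$, and for $\ell$ small,
\begin{equation}\label{distort}
e^{N|u|}(1+|\log r|)^2\le C(\gamma)\,r^{-\gamma}.
\end{equation}
Taking $\gamma=\frac18$, we get
\begin{equation}\label{weight}
e^{N|u|}(1+|\log r|)\,r^{-1}H\le C\big(\chi^4r^{-9/8}+\chi^2r^{-5/8}\big)\le C\Omega,\qquad\Omega:=1+\chi^4r^{-5/4}.
\end{equation}

We now compute the Ricci tensor. Let $\Gamma$ stand for the structure functions of the frame $e_j$. By \eqref{frame}, $|\Gamma|+|e\Gamma|\le C'\ell^2$. By Koszul's formula, the components of $\Ric_{g'}$ in the frame $e_j'=e^{-u_j}e_j$ are universal linear combinations of terms
\[
e_je_lu,\qquad(e_ju)(e_lu),\qquad\Gamma\,e_ju,\qquad e_j\Gamma,\qquad\Gamma\Gamma,
\]
each multiplied by the exponential of a linear function of $u$. We simplify them in three steps.

First, drop the terms $\Gamma\,e_ju$, and replace the exponentials in front of $e_j\Gamma$ and $\Gamma\Gamma$ by $1$. The last two kinds of terms then add up to the components of $\Ric_{\hat g}$ in the frame $e_j$. By \eqref{der} and \eqref{weight}, the error is at most $C'\ell^4\Omega$.

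Second, replace $e_j$ by $\partial_j$ in the first two kinds of terms. By \eqref{frame} and \eqref{der},
\[
|e_ju-\partial_ju|\le C'\ell^4H,\qquad|e_je_lu-\partial_j\partial_lu|\le C'\ell^4r^{-1}H .
\]
Here the factor $\rho$ in \eqref{frame} compensates one $x$-derivative. The error is again at most $C'\ell^4\Omega$.

Third, drop every remaining term in which $u$ is differentiated in $y$. Such a term contains at most one $x$-derivative, so the error is at most $C\alpha L^{-1}\Omega$.

What is left of the first two kinds of terms is the Ricci tensor of the model, with $\chi$ frozen at its value at the point. For small $\ell$ we have $C'\ell^4\le\alpha L^{-1}$. So Lemma \ref{model} yields
\begin{equation}\label{expansion}
\Ric_{g'}(e_j',e_l')=\Ric_{\hat g}(e_j,e_l)-a\ell^2b\,(P_0)_{jl}+Z_{jl}+O\big(\varepsilon L^{-1/2}\Omega\big).
\end{equation}

Take the trace of \eqref{expansion}. For $L$ large, the positive part of the bound on $\tr Z$ absorbs the unbounded part of the error. Thus $R_{g'}\ge R_{\hat g}-2a\ell^2-C\varepsilon$. In the original scale this is (2), once $CL^{-1/2}\le\delta$.

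For (1), note that $d\mu_{g'}=e^{2\phi+2w}d\mu_{\hat g}$, and that $\int_{\rho<1}\Omega\,e^{2\phi+2w}dx\le C$ by \eqref{distort}. Hence the last two terms of \eqref{expansion} have integral at most $C\varepsilon|Q|$. The first two terms on the right differ from $(\Ric_{\hat g}-a\ell^2bP)(e'_j,e'_l)$ by a quantity with integral $o(\ell^2)|Q|$. This follows from \eqref{der}, \eqref{distort} and the continuity of $P$. So (1) holds if we choose $L=L(n,\delta)$ large and then $\ell$ small.

For (3), return to the original scale. A derivative in space or in $t$ costs at most a factor $C'\ell^{-1}r^{-1}$ in the bound $|u|\le C\alpha(1+|\log r|)$. Given $\gamma>0$, \eqref{distort} therefore gives for small $\ell$
\[
|g'-\hat g|+|g'^{-1}-\hat g^{-1}|\le C'(\gamma)\,\ell^2r^{-\gamma},\qquad|D(g'-\hat g)|\le C'(\gamma)\,\ell\,r^{-1-\gamma}.
\]
Choose $\gamma$ with $p\gamma<2$ and $q(1+\gamma)<2$, and integrate.
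\end{proof}

\section{Proof of the main theorem}

We first prove the existence statement for families. We say that families $g_i(t)$ converge \emph{strongly} to $g(t)$ if they converge on $M\times[0,\tau]$ in the mean and in $W^{1,q}$ for every $q<2$.

\begin{theorem}\label{param}
Let $M^n$ be closed with $n\ge4$. Let $g(t)$ and $S(t)$, $t\in[0,\tau]$, be smooth families with $\Ric_g-S\in\cK_g$. Then there are smooth families $g_i\to g$ strongly, with $g_i(0)=g(0)$, such that
\[
\int_0^\tau\!\!\int_M|\Ric_{g_i}-S|_{g_i}\,d\mu_i\,dt\to0,\qquad R_{g_i}\ge\tr_gS-o(1)\ \text{ uniformly}.
\]
\end{theorem}

\begin{proof}
Integrals are over $M\times[0,\tau]$. Unmarked norms, traces and measures refer to $g$. Let $A=\max\tr(\Ric_g-S)$. Call a sequence of pairs $(g_i,T_i)$ \emph{admissible} if:
\begin{itemize}
\item the $g_i$ are smooth families, $g_i(0)=g(0)$, and $g_i\to g$ strongly;
\item the $T_i$ are measurable sections of $\cK_g$ with $\tr T_i\le A$;
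\item $\int|\Ric_{g_i}-S-T_i|_{g_i}\,d\mu_i\,dt\to0$;
\item $R_{g_i}\ge\tr S-o(1)$ uniformly.
\end{itemize}
The constant sequence $(g,\Ric_g-S)$ is admissible. We claim that from any admissible sequence one can produce an admissible sequence $(g_i',T_i')$ with
\begin{equation}\label{gain}
\limsup_i\int\tr T_i'\le\Big(1-\frac{c_0}{2n}\Big)\limsup_i\int\tr T_i .
\end{equation}
Granting this, iteration and a diagonal argument give an admissible sequence with $\int\tr T_i\to0$. The tensors $T_i$ are nonnegative and uniformly bounded, so H\"older's inequality gives $\int|T_i|_{g_i}d\mu_i\,dt\to0$. This proves the theorem.

To prove the claim, put $E_i=\Ric_{g_i}-S$. Both $g_i-g$ and $E_i-T_i$ tend to zero in measure. So there are $\delta_i\to0$ such that the complement of
\[
G_i=\{|g_i-g|<\delta_i,\ |E_i-T_i|<\delta_i,\ 0<t<\tau\}
\]
has measure tending to zero.

Fix a large $i$ and a point $(o,t_0)\in G_i$ where $T_i\ne0$. By Lemma \ref{alg}(1),
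\[
T_i(o,t_0)=aP+\tilde T,\qquad\tilde T\in\cK_g,\qquad 2a\ge\tfrac1n\tr T_i(o,t_0),
\]
where $P$ is a $g$-orthogonal projection of rank two. Extend $P$ and $\tilde T$ locally with constant components in a $g$-orthonormal frame. Let $\hat P$ be the $g_i$-orthogonal projection onto the range of $P$. Apply Proposition \ref{block} to $g_i$, $a$, $\hat P$ and $\delta_i$. Keep only those $\ell$ for which $Q\subset M\times(0,\tau)$,
\begin{equation}\label{small}
|g_i-g|<\delta_i,\qquad|E_i-aP-\tilde T|<\delta_i\qquad\text{on }Q,
\end{equation}
and the average in (3), with $p=i$ and $q=2-1/i$, is less than $\delta_i^{\,i}$. All sufficiently small $\ell$ qualify. On $Q$ we then have $|\hat P-P|\le C\delta_i$.

By Vitali's covering theorem, finitely many disjoint sets $Q$ of this kind cover $G_i\cap\{T_i\ne0\}$ up to measure $\delta_i$. On each of them let $g_i'$ be the family given by the proposition, and put
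\[
T_i'=a(1-b)P+\tilde T .
\]
Elsewhere let $(g_i',T_i')=(g_i,T_i)$. Then $g_i'$ is smooth, $g_i'(0)=g(0)$, and $g_i'\to g$ strongly. Also $T_i'\in\cK_g$ and $\tr T_i'\le A$.

On each $Q$, \eqref{small} gives
\[
\Ric_{g_i'}-S-T_i'=\big(\Ric_{g_i'}-\Ric_{g_i}+ab\hat P\big)+O(\delta_i).
\]
By (1) and (3) of Proposition \ref{block}, the integral over $Q$ of the $g_i'$-norm of this tensor against $d\mu_{g_i'}dt$ is at most $C\delta_i|Q|$. Here $C$ is independent of $i$ and $Q$. By (2) and \eqref{small},
\[
R_{g_i'}\ge\tr_{g_i}(S+E_i)-2a-\delta_ia\ge\tr S+\tr\tilde T-C\delta_i\ge\tr S-C\delta_i\qquad\text{on }Q.
\]
Hence $(g_i',T_i')$ is admissible.

Finally, $b$ has $g$-average at least $c_0/2$ on each $Q$, so
\[
\int_Q\tr T_i'\le\Big(1-\frac{c_0}{2n}\Big)\int_Q\tr(aP+\tilde T).
\]
By \eqref{small} and admissibility, $\sum_Q\int_Q|aP+\tilde T-T_i|\to0$. Outside the sets $Q$, the bounded tensor $T_i$ vanishes except on a set of measure $o(1)$. This proves \eqref{gain}.
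\end{proof}

The results of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{main}]
Since $0\in\cK$, Theorem \ref{closed} shows that (2) implies (1). Assume (1), and apply Theorem \ref{param} to the constant families $g$ and $S$ on $[0,1]$. By Fubini's theorem, after passing to a subsequence, for almost every $t$ the metrics $g_i(t)$ converge to $g$ in the mean and in every $W^{1,q}$, $q<2$, and satisfy (2). The scalar curvature bound holds for all $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{einstein}]
Convergence in the mean gives $\int|g_i-g|_{g_i}d\mu_i\to0$. So \eqref{AE} is condition (2) of Theorem \ref{main} with $S=\lambda g$. Condition \eqref{cone} becomes $r_1\ge\lambda$ and $r_n-\lambda\le\frac12(R_g-n\lambda)$, that is, $\lambda\le\lambda_*(g)$.

Let $\lambda\le0$ and $R_{g_i}\ge n\lambda-\delta_i$ with $\delta_i\downarrow0$. Put $V_i=\Vol(M,g_i)$. H\"older's inequality and the test function $1$ bound the Yamabe constant from both sides:
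\[
(n\lambda-\delta_i)V_i^{2/n}\le Y(M,[g_i])\le V_i^{(2-n)/n}\int_MR_{g_i}\,d\mu_i .
\]
By \eqref{AE}, both bounds tend to $n\lambda\Vol(M,g)^{2/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Put $S=-\frac12\partial_tg$. Under strong convergence, H\"older's inequality gives $\iint|\partial_tg_i-\partial_tg|_{g_i}d\mu_i\,dt\to0$. So the integral condition in (2) is equivalent to $\iint|\Ric_{g_i}-S|_{g_i}d\mu_i\,dt\to0$. Thus (1) implies (2) by Theorem \ref{param}. Conversely, assume (2). Along a subsequence, the hypotheses of Theorem \ref{closed} hold for almost every $t$. Hence (1) holds for almost every $t$, and for every $t$ by continuity.
\end{proof}

\section{Further questions}

We close with three problems that the arguments above leave open. The first is the one that motivated this work.

\vskip2mm
\noindent\textbf{Question 1:} Suppose that $M$ has negative Yamabe invariant. Is there a maximizing sequence whose noncollapsed part converges to a space that is smooth and Einstein outside a closed set of codimension four?
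\vskip2mm

By Corollary \ref{einstein}, a proof would have to draw more from maximality than \eqref{AE} and the scalar curvature bound. One possibility is to control the error in a stronger norm.

\vskip2mm
\noindent\textbf{Question 2:} Suppose that $g_i\to g$ in the mean and that $\Ric_{g_i}-\lambda g_i$ tends to zero in $L^p$ for some $p>1$, or in $L\log L$. Must $g$ be Einstein?

\begin{remark}
Our construction does not answer this. The error $\psi''$ in Lemma \ref{model} is supported at distance at most $\exp(-\alpha^{-3})$ from the axis of the tube, and it is not small in these norms.
\end{remark}

\noindent\textbf{Question 3:} In dimension three, does \eqref{AE} force a smooth limit in the mean to be Einstein with constant $\lambda$?

\begin{remark}
Theorem \ref{closed} shows that such a limit has sectional curvature at least $\lambda/2$. The model of Section 4 stretches one direction along the tube and shrinks another, so it needs $n\ge4$.
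\end{remark}

\appendix
\section{The capillarity equation}

The following existence result is standard (compare \cite{SY}). We include the short argument.

\begin{lemma}\label{cap}
Let $(M,g)$ be closed, $h\in C^\infty(M)$ and $\Lambda>0$. Then the equation
\[
\dv X=u-h,\qquad X=\frac{\nabla u}{\sqrt{1+\Lambda^{-2}|\nabla u|^2}},
\]
has a smooth solution, and $|u|\le\sup|h|$.
\end{lemma}

\begin{proof}
Replace $h$ by $\theta h$, $\theta\in[0,1]$, and use the continuity method. For $\theta=0$ take $u=0$. Write $\nabla X=A\circ\nabla^2u$, where $A=A(\nabla u)$ is positive definite. The linearized operator $\varphi\mapsto\dv(A\nabla\varphi)-\varphi$ is invertible, which gives openness.

The maximum principle gives $|u|\le\sup|h|$. Differentiating the equation in the direction $\nabla u$, we obtain
\[
\tfrac12\dv\big(A\nabla|\nabla u|^2\big)-\tr\big(\nabla^2u\circ A\circ\nabla^2u\big)-\Ric(X,\nabla u)=|\nabla u|^2-\theta\langle\nabla h,\nabla u\rangle .
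\]
At a maximum of $|\nabla u|$, the first two terms contribute nonpositively. Since $|X|\le\Lambda$, it follows that
\[
|\nabla u|\le\sup|\nabla h|+\Lambda\sup|\Ric| .
\]
The equation is therefore uniformly elliptic along the path. The H\"older gradient estimate and the Schauder estimates \cite[Chapters 13 and 6]{GiT} give closedness and smoothness.
\end{proof}

\end{document}
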